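\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
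\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf\large\MakeUppercase{Glauber dynamics and the mean-field equation, with applications to exponential random graphs with arbitrary parameters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For weakly dependent Bernoulli variables, with interactions of any sign and any bounded total strength, we show that the speed of the Glauber dynamics can be read from the linear stability of the solutions of the mean-field equation. If one solution is stable and all others, exact or approximate, are unstable, then the relaxation time has the same order as for independent variables. If two are stable, then mixing is slow. The result extends the dichotomy of Bhamidi, Bresler and Sly for exponential random graphs from positive to arbitrary parameters, and gives cutoff at an explicit time when the solution is unique.
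\end{abstract}

\section{Introduction}

A Gibbs measure in which each variable interacts weakly with many others is expected to be governed by its mean-field equation. Two kinds of theorem support this. \citet{RR} showed that if the Glauber dynamics contract, then the measure is close to the product measure given by a solution of the equation. \citet{EGa,EGb} showed that a measure of low complexity is close to a mixture of product measures given by approximate solutions. Reinert and Ross asked how complexity and fast mixing are connected. Behind this is a basic question: for which mean-field models do the Glauber dynamics mix quickly? For exponential random graphs, which are simulated and fitted using these dynamics, \citet{BBS} gave the answer when all interactions are positive. Their proof depends on monotonicity, and their criterion is false without it.

We give a criterion (Theorem~\ref{thm:main}) that needs no assumption on the signs of the interactions, no smallness of their total strength, and no symmetry. For exponential random graphs it decides between fast and slow mixing for all real parameters, apart from cases of marginal stability (Theorem~\ref{thm:ergm}).

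Let $X\in\{0,1\}^N$ have distribution $\pi(x)\propto e^{L(x)}$. Write $x^{(s,i)}$ for $x$ with coordinate $s$ set to $i$, and $\Delta_sf(x)=f(x^{(s,1)})-f(x^{(s,0)})$. Functions on $\{0,1\}^N$ are extended multilinearly to $[0,1]^N$, so that $\partial_sf=\Delta_sf$. We write $\norm{f}$ for the supremum norm of a function, and $\norm{\cdot}_2,\norm{\cdot}_\infty$ for vector norms and the corresponding operator norms. With $\sigma(y)=e^y/(1+e^y)$, put
\[
q_s(z)=\sigma(\partial_sL(z)),\qquad w_s(z)=q_s(z)(1-q_s(z)),\qquad z\in[0,1]^N .
\]
In the Glauber dynamics $(X(t))_{t\ge0}$, each coordinate $s$ is replaced at rate one by a Bernoulli variable with mean $q_s(X(t))$. One unit of time therefore corresponds to $N$ updates. Let $P_t$ be the semigroup, let $\tmix(\alpha)$ be the first time at which the total variation distance to $\pi$ is at most $\alpha$ from every starting state, and let $\tmix=\tmix(1/4)$. The relaxation time $\trel$ is the inverse spectral gap, that is, the best constant in
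\[
\Var f(X)\le \trel\,\cE(f),\qquad \cE(f):=\sum_s\E\bigl[w_s(X)(\Delta_sf(X))^2\bigr].
\]
Always $\trel\ge1$, as $f(x)=x_1$ shows, and independent variables have $\trel=1$.

We consider sequences of models with $N\to\infty$. Constants never depend on $N$.

\begin{definition}
Let $R_{rs}=\norm{\partial_r\partial_sL}+\sum_u\norm{\partial_r\partial_s\partial_uL}$. The models are \emph{weakly dependent} if there are a constant $K\ge1$ and numbers $\delta=\delta_N>0$ such that, for all $r,s$,
\begin{equation}\label{eq:weak}
\norm{\partial_sL}\le K,\qquad \sum_uR_{ru}\le K,\qquad R_{rs}\le\delta,\qquad \delta(\log N)^2\to0 .
\end{equation}
\end{definition}

The mean-field equation is $z=q(z)$. The Jacobian of $q$ is $J(z)=\diag(w(z))\nabla^2L(z)$, which is similar to the symmetric matrix
\[
M(z)=\diag(w(z))^{1/2}\,\nabla^2L(z)\,\diag(w(z))^{1/2}.
\]
Let $\Lambda(z)$ be the largest eigenvalue of $M(z)$. It is nonnegative because $M(z)$ has zero diagonal. Let $F_t$ be the flow of $\dot z=q(z)-z$ on $[0,1]^N$. The solutions of the mean-field equation are the critical points of the free energy
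\[
\cF(z)=L(z)-\sum_s\bigl[z_s\log z_s+(1-z_s)\log(1-z_s)\bigr],
\]
and along the flow
\begin{equation}\label{eq:lyap}
\frac{d\cF}{dt}=\sum_s\bigl(\sigma^{-1}(q_s)-\sigma^{-1}(z_s)\bigr)(q_s-z_s)\ge4\norm{q(z)-z}_2^2 .
\end{equation}
A solution $m=m^{(N)}$ is \emph{stable} if $\norm{e^{t(J(m)-I)}}_\infty\le Ce^{-ct}$ for all $t\ge0$ and some constants $C,c>0$. This implies $\limsup\Lambda(m)<1$, and in the applications below the two conditions are equivalent.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:weak}, let $m$ be a stable solution, and put $\lambda=1-\Lambda(m)$.
\begin{enumerate}
\item[(a)] Suppose that for every $\rho>0$ there is $\mu>0$ such that, for large $N$ and all $z\in[0,1]^N$,
\begin{equation}\label{eq:saddle}
\norm{q(z)-z}_\infty\le\mu\ \text{ and }\ \Lambda(z)\le1+\mu\quad\Longrightarrow\quad\norm{z-m}_\infty\le\rho .
\end{equation}
Then $\trel=O(1)$ and $\tmix=O(N)$.
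\item[(b)] Suppose that there are $C,c>0$ such that
\begin{equation}\label{eq:global}
\norm{F_t(z)-m}_\infty\le Ce^{-ct}\qquad\text{for all }z\in[0,1]^N,\ t\ge0 .
\end{equation}
Then $\trel\le(1+o(1))/\lambda$, and $\tmix(\alpha)\le(1+o(1))(2\lambda)^{-1}\log N$ for each $\alpha\in(0,1)$.
\item[(c)] Suppose that there is a second stable solution $m'\ne m$. Then $\trel$ and $\tmix$ are at least $e^{c/\delta}$ for some $c>0$ and all large $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $K$ is arbitrary, and only the top of the spectrum of $M$ enters. Path coupling, by contrast, adds the absolute values of the influences, so it cannot use cancellation between them. Part (a) also allows $\cF$ to have any number of saddle points.
\end{remark}

\begin{remark}\label{rem:stein}
A bounded relaxation time gives approximate independence. Indeed, it implies $\Var q_s(X)=O(\delta)$. Let $Y$ have independent coordinates with $\E Y_s=\E X_s=\E q_s(X)$. Theorem~2.1 of \citet{RR}, applied with the Glauber dynamics of $Y$, gives for every $h$
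\[
|\E h(X)-\E h(Y)|\le\max_s\norm{\Delta_sh}\sum_s\E|q_s(X)-\E q_s(X)|\le CN\sqrt\delta\,\max_s\norm{\Delta_sh}.
\]
\end{remark}

We turn to applications, beginning with a simple illustration.

\subsection{Ising models on dense graphs}

Let $A$ be the adjacency matrix of a graph on $N$ vertices, fix $\beta\in\R$, and let
\[
L(x)=\frac\beta N\sum_{r,s}A_{rs}(2x_r-1)(2x_s-1).
\]
Then~\eqref{eq:weak} holds with $\delta=O(1/N)$. The vector $m\equiv1/2$ is a solution, and $\Lambda(m)$ is the largest eigenvalue of $2\beta A/N$.

Suppose that $\limsup\Lambda(m)<1$. Then $\nabla^2\cF\preceq-4\lambda I$. After time one the flow is bounded away from the boundary of the cube, so~\eqref{eq:lyap} gives $d\cF/dt\ge c\norm{\nabla\cF}_2^2\ge c'(\cF(m)-\cF)$. Hence $\norm{F_t(z)-m}_2\le C\sqrt Ne^{-ct}$. Since $\norm{q(z)-m}_\infty\le CN^{-1/2}\norm{z-m}_2$, the differential equation turns this into~\eqref{eq:global}. The same step for the linearised flow shows that $m$ is stable, so Theorem~\ref{thm:main}(b) applies. For instance, if the least eigenvalue of $A$ is $o(N)$, then $\tmix\le(\frac12+o(1))\log N$ for every $\beta<0$.

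\subsection{Exponential random graph models}

Let $N=\binom n2$, and identify $\{0,1\}^N$ with the graphs on $n$ labelled vertices. Fix connected graphs $H_1,\dots,H_k$, where $H_1$ is an edge and $H_\ell$ has $v_\ell$ vertices and $e_\ell\ge1$ edges. Let $t(H,x)$ count the edge-preserving injections from $H$ to $x$. The exponential random graph model (ERGM) with parameter $\beta\in\R^k$ has
\[
L(x)=\sum_{\ell=1}^k\beta_\ell\,\frac{t(H_\ell,x)}{n(n-1)\cdots(n-v_\ell+3)} .
\]

Its phases are described by a limiting equation. A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, considered up to null sets. Put
\[
\Psi(W)(x,y)=\sum_{\ell=1}^k\beta_\ell\sum_{(u,v):\,uv\in E(H_\ell)}\ \int\prod_{ij\in E(H_\ell)\setminus\{uv\}}W(x_i,x_j)\prod_{i\ne u,v}dx_i ,
\]
where the inner sum is over ordered pairs, and $x_u=x$, $x_v=y$. The mean-field equation becomes
\begin{equation}\label{eq:mf}
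W=\sigma(\Psi(W)).
\end{equation}
This is the Euler--Lagrange equation of the variational problem of \citet{CD}. For a solution $W$, let $\Psi'(W)$ be the derivative of $\Psi$ at $W$, and define
\[
\Lambda(W)=\sup_U\frac{\ip{U}{\Psi'(W)U}}{\int U^2/(W(1-W))},
\]
where $U$ ranges over the nonzero symmetric functions in $L^2([0,1]^2)$. Call $W$ \emph{stable} if $\Lambda(W)<1$, and \emph{unstable} if $\Lambda(W)>1$.

We also need two functions on $[0,1]$. With $d_u$ the degree of $u$ in $H_\ell$, they are
\[
\varphi(a)=\sigma\Bigl(2\sum_\ell\beta_\ell e_\ell a^{e_\ell-1}\Bigr),\qquad
\psi_a(b)=\sigma\Bigl(\sum_\ell\beta_\ell\sum_{u\in V(H_\ell)}d_u\,b^{d_u-1}a^{e_\ell-d_u}\Bigr).
\]
The constant solutions of~\eqref{eq:mf} are the fixed points of $\varphi$. The equation $b=\psi_a(b)$ is the mean-field equation for one vertex with edge density $b$ in a graph of density $a$. For a constant solution, as we check in Section~\ref{sec:ergm},
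\begin{equation}\label{eq:const}
\Lambda(a)=\max\{\varphi'(a),\,\psi_a'(a),\,0\}.
\end{equation}

\begin{definition}
The parameter $\beta$ is in the \emph{high temperature} regime if~\eqref{eq:mf} has a stable constant solution $a$, every other solution is unstable, and $a$ is the only fixed point of $\psi_a$.

It is in the \emph{low temperature} regime if~\eqref{eq:mf} has two stable solutions, or if it has a stable constant solution $a$ for which $\psi_a$ has a fixed point $b\ne a$ with $\psi_a'(b)<1$.
\end{definition}

We do not identify a graphon with its relabellings, so a single non-constant stable solution already puts $\beta$ in the low temperature regime.

\begin{theorem}\label{thm:ergm}
Fix $H_1,\dots,H_k$ and any $\beta\in\R^k$.
\begin{enumerate}
\item[(a)] At high temperature, $\trel=\Theta(1)$ and $\tmix=O(n^2)$.
\item[(b)] If, in addition, $a$ is the only solution of~\eqref{eq:mf}, then for every $\alpha\in(0,1)$,
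\[
\trel\to\frac1{1-\Lambda(a)},\qquad \tmix(\alpha)=(1+o(1))\frac{\log n}{1-\Lambda(a)} .
\]
\item[(c)] At low temperature, $\trel$ and $\tmix$ are at least $e^{cn}$ for some $c>0$ and all large $n$.
\item[(d)] If $\beta$ is in neither regime, then it is marginal: either some solution has $\Lambda(W)=1$, or there are a stable constant solution $a$ and a fixed point $b$ of $\psi_a$ with $\psi_a'(b)=1$.
\end{enumerate}
\end{theorem}

Counted in edge updates, the relaxation time in (a) is of order $n^2$, and (b) is cutoff at $n^2\log n/(2-2\Lambda(a))$. The three terms in~\eqref{eq:const} correspond to the edge density, the degrees, and the remaining directions. By Remark~\ref{rem:stein}, the model is within $O(n^{3/2})$ of an Erd\H os--R\'enyi graph in Wasserstein distance throughout the high temperature regime.

Here are two families in which the hypotheses can be checked by hand.

\begin{proposition}\label{prop:star}
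Suppose that each of $H_2,\dots,H_k$ is a star or an even cycle, that $\beta_1\in\R$, and that $\beta_2,\dots,\beta_k\le0$. Then $\trel\to1$ and $\tmix(\alpha)=(1+o(1))\log n$.
\end{proposition}

\begin{proposition}\label{prop:tri}
Let $k=2$, let $H_2$ be a triangle, and let $\beta_1\in\R$. If $-4/3\le\beta_2\le0$, then $\trel\to1$ and $\tmix(\alpha)=(1+o(1))\log n$. If $\beta_2$ is sufficiently negative, depending on $\beta_1$, then $\tmix\ge e^{cn}$.
\end{proposition}

In these models the influences on an edge of a graph sampled at density $a$ have absolute sum $|\varphi'(a)|+o(1)$. This can be arbitrarily large in Proposition~\ref{prop:star}, and it equals $64/27$ in Proposition~\ref{prop:tri} when $\beta_2=-4/3$ and $a=2/3$. So the usual coupling expands, although the chain mixes as quickly as for independent edges. In the slow case of Proposition~\ref{prop:tri}, $\varphi$ has a unique fixed point and $\varphi'<0$ there, so $\varphi$ alone cannot decide the mixing time.

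We now compare with earlier work. For $\beta_2,\dots,\beta_k\ge0$, \citet{BBS} proved mixing in $\Theta(n^2\log n)$ updates if $\varphi$ has a unique fixed point and $\varphi'<1$ there, and in $e^{\Omega(n)}$ updates if it has two fixed points with $\varphi'<1$. For such $\beta$ we have $\Lambda(a)=\varphi'(a)$, and by monotonicity their two regimes fall under (b) and (c). \citet{GN} proved the Poincar\'e inequality in the first regime. \citet{BNN} proved metastable mixing in the second, and found traps created by a single exceptional vertex, which are what $\psi_a$ describes. \citet{Win} proved that the Wasserstein rate $n^{3/2}$ is sharp. All of these results assume positive interactions. For general signs, the mixing results that we know of require the Dobrushin-type condition $\sum_\ell|\beta_\ell|e_\ell(e_\ell-1)<2$; see \citet{RR} and \citet{SS}. For two-stars this is $|\beta_2|<1$, and for triangles it is $|\beta_2|<1/3$. Recent work on fluctuations by \citet{LLL} also reaches small signed perturbations of positive models.

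After a short discussion, we prove Theorem~\ref{thm:main} in Section~\ref{sec:general} and the ERGM results in Section~\ref{sec:ergm}.

\subsection{Discussion}

The proof has three ingredients. Near a stable solution, a gradient estimate replaces path coupling and keeps the signs of the interactions. It follows the method of \citet{BE}. Bochner identities for Glauber dynamics were developed by \citet{BCDP}, and variable curvature is used in a similar way by \citet{CFG}. Restricting attention to a good region after a burn-in is an idea we take from \citet{BBS}. Next, a time reversal argument confines slow eigenfunctions to the approximate solutions of the mean-field equation. Finally, a Hardy-type inequality excludes them from the unstable ones.

For diffusions in a fixed dimension it is classical that only local minima of the potential create small eigenvalues; see \citet{Witten} and \citet{MS}. Here the dimension grows, and there need not be a finite-dimensional order parameter. Related sufficient conditions for fast mixing include the spectral conditions of \citet{EKZ} and \citet{AJKPV}, which bound the Hessian from both sides everywhere, and the free energy criterion of \citet{BBD} for exchangeable diffusions.

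Theorem~\ref{thm:main} answers the question of Reinert and Ross for weakly dependent models, in the sense that the approximate solutions appearing in the decomposition of Eldan and Gross also control the dynamics. We do not treat all measures of small Gaussian width. We also leave open the marginal parameters of Theorem~\ref{thm:ergm}(d), including whether they always form a null set, and the true order of $\tmix$ when unstable solutions are present.

\section{Proof of the general result}\label{sec:general}

Throughout, $N$ is large and $c,C$ are positive constants that may change from line to line. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every $j$, uniformly in the states and times concerned. By~\eqref{eq:weak}, $e^{-c/\delta}$ is negligible.

Let $\Be(z)$ be the product measure with mean $z$. If $Y\sim\Be(z)$, then $f(z)=\E f(Y)$ and $\nabla f(z)=\E\nabla f(Y)$ for multilinear $f$. Let $x^{[s]}$ be $x$ with coordinate $s$ flipped, and $\kappa_s(x)=|q_s(x)-x_s|$. The generator is
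\[
\cA f(x)=\sum_s(q_s(x)-x_s)\Delta_sf(x)=\sum_s\kappa_s(x)\bigl(f(x^{[s]})-f(x)\bigr).
\]
We have $\kappa_s,w_s\ge c$ and $\pi(x^{[s]})\le C\pi(x)$. We use the elementary formulas
\begin{gather}
\Delta_s(fg)(x)=f(x)\Delta_sg(x)+g(x^{[s]})\Delta_sf(x),\label{eq:prod}\\
|\Delta_sq_r(x)|\le R_{rs},\qquad \Delta_sq_r(x)=J_{rs}(x)+O(R_{rs}^2),\qquad \sum_sR_{rs}^2\le K\delta,\label{eq:dq}\\
P_t(f^2)-(P_tf)^2=\int_0^tP_\tau\Bigl[\sum_s\kappa_s(\Delta_sP_{t-\tau}f)^2\Bigr]d\tau.\label{eq:var}
\end{gather}
If $B$ is symmetric and $\sum_s|B_{rs}|\le b_r$ for all $r$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:square}
B^2\preceq\bigl(\max_rb_r\bigr)\diag(b).
\end{equation}
Since $\min\pi\ge e^{-CN}$, the standard bound $\tmix\le\trel\log(4/\min\pi)$ gives
\begin{equation}\label{eq:relmix}
\tmix\le CN\,\trel .
\end{equation}

Fix a solution $m$. We compare states with points of the cube through the fields that they generate. Write $z^\theta=m+\theta(z-m)$, and define the pseudometric
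\[
D(z,y)=\max_{0\le\theta\le1}\max\bigl\{\norm{\nabla L(z^\theta)-\nabla L(y^\theta)}_\infty,\ \norm{\nabla^2L(z^\theta)-\nabla^2L(y^\theta)}_2\bigr\}.
\]
A symmetric matrix satisfies $\norm{B}_2\le\norm{B}_\infty$, so the definition of $R$ gives
\begin{equation}\label{eq:D}
D(z,y)\le\max_r\sum_sR_{rs}|z_s-y_s|\le K\norm{z-y}_\infty .
\end{equation}
In the same way $\norm{J(z)-J(y)}_\infty\le C\norm{z-y}_\infty$. We also have $D(z^\theta,m)\le D(z,m)$ and
\begin{equation}\label{eq:Dcontrols}
\norm{q(z)-q(y)}_\infty+\norm{J(z)-J(y)}_2+|\Lambda(z)-\Lambda(y)|\le CD(z,y).
\end{equation}

The first lemma says that the chain follows the flow.

\begin{lemma}\label{lem:track}
Let $z\in[0,1]^N$ and $X(0)\sim\Be(z)$. For $t\ge0$ and $0<\eps\le1$,
\[
\Prob\bigl(D(X(t),F_t(z))>\eps\bigr)\le CN^2(1+t)\eps^{-1}\exp\bigl(-c\eps^2e^{-2Kt}/\delta\bigr),
\]
where $c$ and $C$ depend only on $K$.
\end{lemma}

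\begin{proof}
First let $t=0$, and fix $\theta$. By multilinearity, $\partial_rL(X(0)^\theta)$ has mean $\partial_rL(z^\theta)$. By McDiarmid's inequality and~\eqref{eq:dq}, it deviates from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2/(K\delta)}$.

For the Hessian we use the matrix version of that inequality \citep[Corollary~7.5]{Tropp}. Let $B$ be a symmetric $N\times N$ matrix function of independent variables. If the square of the change in $B$ caused by changing variable $u$ is always $\preceq V_u$, with $V_u$ deterministic, then
\[
\Prob(\norm{B-\E B}_2>\eta)\le2N\exp\Bigl(-\frac{\eta^2}{8\norm{\sum_uV_u}_2}\Bigr).
\]
For $B=\nabla^2L(X(0)^\theta)$, by~\eqref{eq:square} we can take $V_u=\delta\diag\bigl((R_{ru})_r\bigr)$, so that $\norm{\sum_uV_u}_2\le K\delta$. The gradient and the Hessian are $K$-Lipschitz in $\theta$, so a union bound over $O(1/\eps)$ values of $\theta$ settles the case $t=0$.

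For general $t$, give each coordinate a rate one Poisson clock, and each ring an independent uniform mark $U$. Start a second process at $Y(0)=X(0)$. When clock $s$ rings at time $\tau$, set
\[
X_s=\mathbf 1\{U\le q_s(X(\tau-))\},\qquad Y_s=\mathbf 1\{U\le q_s(F_\tau(z))\}.
\]
Then $Y(\tau)\sim\Be(F_\tau(z))$. Put $\eta=\eps e^{-Kt}/6$, and call the ring \emph{close} if $|U-q_s(F_\tau(z))|\le\eta e^{K\tau}$. Let $Z_s(\tau)$ indicate that $s$ has had a close ring by time $\tau$. These indicators are independent over $s$, with means at most $2\eta e^{K\tau}/K$.

By the inequalities of McDiarmid and Hoeffding, at any fixed time $\tau$ the bounds
\begin{equation}\label{eq:twobounds}
\norm{\nabla L(Y(\tau))-\nabla L(F_\tau(z))}_\infty\le\eta,\qquad \max_r\sum_sR_{rs}Z_s(\tau)\le3\eta e^{K\tau}
\end{equation}
fail with probability at most $3Ne^{-2\eta^2/(K\delta)}$. Rings arrive at rate $N$, independently of the past. So, outside an event of probability at most $Nt+1$ times this,~\eqref{eq:twobounds} holds at time $t$ and just before each ring in $[0,t]$.

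In that case $|X_s-Y_s|\le Z_s$ for all $s$ throughout $[0,t]$. Indeed, if this holds just before a ring at time $\tau$, then $\norm{q(X(\tau-))-q(F_\tau(z))}_\infty\le\eta e^{K\tau}$, because $\sigma$ is $\frac14$-Lipschitz. Hence only a close ring can create a disagreement. Now~\eqref{eq:D} gives $D(X(t),Y(t))\le\eps/2$, and the case $t=0$ applies to $Y(t)$.
\end{proof}

It follows that a stable solution traps the chain.

\begin{lemma}\label{lem:trap}
Let $m$ be stable. There are constants $\rho_0,\eps_0>0$ such that
\begin{equation}\label{eq:local}
\norm{F_t(z)-m}_\infty\le Ce^{-ct}\norm{z-m}_\infty\qquad\text{if }\norm{z-m}_\infty\le\rho_0,
\end{equation}
and such that for every $\eps>0$ there are $T,c>0$ with
\begin{equation}\label{eq:trap}
\Prob_x\bigl(D(X(t),m)>\eps\bigr)\le te^{-c/\delta}\qquad\text{if }D(x,m)\le\eps_0\text{ and }t\ge T .
\end{equation}
Under~\eqref{eq:global}, the bound~\eqref{eq:trap} holds for every $x$.
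\end{lemma}

\begin{proof}
We have $q(z)-z=(J(m)-I)(z-m)+O(\norm{z-m}_\infty^2)$ in the supremum norm. Variation of constants and Gronwall's inequality give~\eqref{eq:local}.

Suppose that $D(z,m)\le\eps_0$, and put $y(t)=F_t(z)-m-e^{-t}(z-m)$. Then $y(0)=0$ and $\dot y=q(F_t(z))-m-y$. Taking $\theta=e^{-t}$ in the definition of $D$ shows that $\norm{q(F_t(z))-m}_\infty\le\eps_0+K\norm{y(t)}_\infty$. Hence $\norm{y(t)}_\infty\le\eps_0e^{Kt}$. Choose $t_0$ with $e^{-t_0}\le\rho_0/2$, and then $\eps_0<1$ with $\eps_0e^{Kt_0}\le\rho_0/2$. Applying~\eqref{eq:local} from time $t_0$ gives $\norm{F_t(z)-m}_\infty\le Ce^{-ct}$.

We may assume that $\eps\le\eps_0$. Choose $T\ge1$ such that $D(F_t(z),m)\le\eps/2$ for all such $z$ and all $t\ge T$. Split $[0,t]$ into intervals with lengths in $[T,2T]$, and apply Lemma~\ref{lem:track} on each, using the Markov property. Under~\eqref{eq:global}, $T$ can be chosen to work for all $z$.
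\end{proof}

The next lemma takes the place of path coupling.

\begin{lemma}\label{lem:grad}
Let $m$ be a solution and $\lambda=1-\Lambda(m)$. For all $f$, $x$ and $t$,
\[
\norm{\nabla P_tf(x)}_2^2\le C\,\E_x\Bigl[\exp\Bigl(-2\lambda t+C\int_0^t\bigl(D(X(\tau),m)+\delta\bigr)d\tau\Bigr)\norm{\nabla f(X(t))}_2^2\Bigr],
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Write $g_s=\Delta_sf$, $g_{rs}=\Delta_r\Delta_sf$, $\bar w_s=w_s(m)$ and $\Gamma f=\sum_s\bar w_sg_s^2$. By~\eqref{eq:prod},
\[
\Delta_s\cA f=\cA g_s-g_s+\sum_r(\Delta_sq_r)(g_r\pm g_{rs}),
\]
where the sign is that of $1-2x_s$. Also $\cA(g_s^2)-2g_s\cA g_s=\sum_r\kappa_rg_{rs}^2$. Therefore
\[
\cA\Gamma f-2\sum_s\bar w_sg_s\Delta_s\cA f
=\sum_{r,s}\bar w_s\kappa_rg_{rs}^2+2\Gamma f-2\sum_{r,s}\bar w_sg_s(\Delta_sq_r)(g_r\pm g_{rs}).
\]
Since $2R_{rs}|g_sg_{rs}|\le\kappa_rg_{rs}^2+CR_{rs}^2g_s^2$, the terms containing $g_{rs}$ add up to at least $-C\delta\,\Gamma f$. By~\eqref{eq:dq} and~\eqref{eq:Dcontrols}, the matrix $(\Delta_sq_r(x))_{r,s}$ is within $C(D(x,m)+\delta)$ of $J(m)$ in $\norm{\cdot}_2$. Moreover,
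\[
\sum_{r,s}\bar w_sg_sJ_{rs}(m)g_r=\sum_{r,s}\sqrt{\bar w_r}\,g_r\,M_{rs}(m)\sqrt{\bar w_s}\,g_s\le\Lambda(m)\,\Gamma f .
\]
So $\cA\Gamma f-2\sum_s\bar w_sg_s\Delta_s\cA f\ge V\,\Gamma f$, where $V(x)=2\lambda-C(D(x,m)+\delta)$.

Applied to $P_{t-\tau}f$, this says that $(\partial_\tau+\cA-V)\Gamma P_{t-\tau}f\ge0$. Hence
\[
\exp\Bigl(-\int_0^\tau V(X(\tau'))\,d\tau'\Bigr)(\Gamma P_{t-\tau}f)(X(\tau)),\qquad 0\le\tau\le t,
\]
is a submartingale. Compare $\tau=0$ with $\tau=t$, and use $c\le\bar w_s\le1$.
\end{proof}

\begin{lemma}\label{lem:forget}
Let $m$ be stable, and fix $\eta>0$ and $C_0$. Let $t\le C_0\log N$. If $D(x,m)\le\eps_0$, then
\begin{equation}\label{eq:grad}
\norm{\nabla P_tf(x)}_2^2\le Ce^{-2(\lambda-\eta)t}P_t\bigl(\norm{\nabla f}_2^2\bigr)(x)+\zeta\max_y\norm{\nabla f(y)}_2^2
\end{equation}
with $\zeta$ negligible. If $D(x,m)\le\eps_0/2$ and $\norm f\le1$, then
\begin{equation}\label{eq:forget}
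|P_tf(x)-P_tf(m)|\le C\sqrt N\,e^{-(\lambda-\eta)t}.
\end{equation}
Under~\eqref{eq:global}, both bounds hold for every $x$.
\end{lemma}

\begin{proof}
Take $\eps$ small compared with $\eta$, and $T$ as in~\eqref{eq:trap}. By Markov's inequality, outside an event of negligible probability the chain spends at most $T+1$ units of time in $\{D(\cdot,m)>\eps\}$ before time $t$. The exponent in Lemma~\ref{lem:grad} is then at most $C-2(\lambda-\eta)t$. On the exceptional event it is $O(\log N)$, because $D\le K$. This proves~\eqref{eq:grad}.

For~\eqref{eq:forget} we may assume that $t\ge1$. Let $y$ be a state with $D(y,m)\le\eps_0$. Restrict the integral in~\eqref{eq:var} to $[t-1,t]$, and apply~\eqref{eq:grad} at time $\tau$ to the function $P_{t-\tau}f$. This gives
\[
1\ge c\int_{t-1}^tP_\tau\bigl(\norm{\nabla P_{t-\tau}f}_2^2\bigr)(y)\,d\tau\ge ce^{2(\lambda-\eta)t}\bigl(\norm{\nabla P_tf(y)}_2^2-4N\zeta\bigr).
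\]
So $\norm{\nabla P_tf(y)}_2\le Ce^{-(\lambda-\eta)t}$.

Let $Y\sim\Be(x^\theta)$. Since $D(x^\theta,m)\le\eps_0/2$, Lemma~\ref{lem:track} shows that $D(Y,m)\le\eps_0$ except with negligible probability. Hence $\nabla P_tf(x^\theta)=\E\nabla P_tf(Y)$ satisfies the same bound. Integrate along the segment from $m$ to $x$, which has length at most $\sqrt N$.
\end{proof}

These lemmas suffice for parts (b) and (c) of the theorem. For part (a) we must control the chain far from $m$. The idea is that a stationary chain follows the flow in both directions of time, which is possible only where the flow is nearly at rest. Let
\[
\cC_\eps=\bigl\{x\in\{0,1\}^N:\ D(x,z)\le\eps\text{ for some }z\text{ with }\norm{q(z)-z}_\infty\le\eps\bigr\}.
\]
In the rest of this section, expectations without a subscript refer to the stationary chain.

\begin{lemma}\label{lem:reverse}
Fix $\eps>0$. If $\cA f=-\gamma f$ with $\gamma\le1$ and $\E f^2=1$, then $\E[f^2\mathbf 1_{\cC_\eps^c}]$ is negligible.
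\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and an integer $k$ such that $T=2k\eta$ satisfies $e^{-T}\le\eta$. Call a sequence of states $y_0,\dots,y_{2k}$ \emph{typical} if $D(y_j,F_{(j-i)\eta}(y_i))\le\eta$ for all $i<j$. By Lemma~\ref{lem:track}, from any starting state the sequence $(X(j\eta))_{j\le2k}$ is typical except with probability at most $\zeta$, where $\zeta$ is negligible.

Suppose that a sequence and its reversal are both typical. For $j\le k$, the states $y_0$ and $y_{2j}$ are both within $D$-distance $\eta$ of $F_{j\eta}(y_j)$. Also $y_{2j}$ is within $\eta$ of $z(T-2j\eta)$, where $z(t)=F_t(y_{2k})$. As $\norm{\dot z}_\infty\le1$, it follows that $D(y_0,z(t))\le(3+K)\eta$ for all $t\in[0,T]$. Hence $q(z(T))$ and
\[
z(T)=e^{-T}y_{2k}+\int_0^Te^{-(T-t)}q(z(t))\,dt
\]
are both within $C\eta$ of $q(y_0)$ in the supremum norm, with $C$ depending only on $K$. For $\eta$ small this shows that $y_0\in\cC_\eps$.

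Let $B$ be the event that $(X(j\eta))_{j\le2k}$ is not typical, and $B'$ the event that its reversal is not typical. Then $\Prob(B\mid X(0))\le\zeta$, and by reversibility $\Prob(B'\mid X(T))\le\zeta$. By the Cauchy--Schwarz inequality,
\[
e^{-\gamma T}\E[f^2\mathbf 1_{\cC_\eps^c}]=\E\bigl[f(X(0))f(X(T));X(0)\notin\cC_\eps\bigr]\le\E\bigl[|f(X(0))f(X(T))|;B\cup B'\bigr]\le2\sqrt\zeta.\qedhere
\]
\end{proof}

The last lemma shows that a function supported on unstable states has Dirichlet form bounded below. The unstable direction varies with the state, so we select it smoothly by means of a matrix exponential.

\begin{lemma}\label{lem:hardy}
For every $\eps>0$ there is $C_\eps$ such that, for large $N$ and all $f$,
\[
\E\bigl[(\Lambda(X)-1-\eps)f(X)^2\bigr]\le C_\eps\,\cE(f).
\]
\end{lemma}

\begin{proof}
For $y:\{0,1\}^N\to\R^N$, put $\cD(y)=\sum_s\E\norm{\Delta_sy}_2^2$. We first show that
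\begin{equation}\label{eq:field}
\E\ip{y}{(M-I)y}\le\eps\,\E\norm y_2^2+C_\eps\cD(y).
\end{equation}

Suppose for the moment that $y_s$ does not depend on $x_s$, for each $s$. Put $b_s=y_s/\sqrt{w_s}$ and $\xi_s=x_s-q_s$. Conditioning on the coordinates other than $s$ gives $\E[\xi_sg]=\E[w_s\Delta_sg]$ for every $g$, and $\E[\xi_s^2b_s^2]=\E y_s^2$. For $r\ne s$, two applications of the first identity, together with~\eqref{eq:prod} and~\eqref{eq:dq}, give
\begin{align*}
\E[\xi_sb_s\xi_rb_r]
&=\E\bigl[w_r\,\Delta_r(w_sb_s)\,\Delta_sb_r\bigr]-\E\bigl[w_sb_s(\Delta_sq_r)(b_r\pm\Delta_sb_r)\bigr]\\
&=-\E[y_rM_{rs}y_s]+O\Bigl(\E\bigl[R_{rs}^2(b_r^2+b_s^2)+(\Delta_rb_s)^2+(\Delta_sb_r)^2\bigr]\Bigr).
\end{align*}
Also $|\Delta_sb_r|\le C(|\Delta_sy_r|+R_{rs}|y_r|)$. Summing over $r$ and $s$,
\[
0\le\E\Bigl(\sum_s\xi_sb_s\Bigr)^2\le-\E\ip{y}{(M-I)y}+C\delta\,\E\norm y_2^2+C\cD(y).
\]
For general $y$, apply this to $\tilde y_s(x)=y_s(x^{(s,0)})$. We have $\E\norm{y-\tilde y}_2^2\le\cD(y)$, $\cD(\tilde y)\le C\cD(y)$ and $\norm{M-I}_2\le C$. So~\eqref{eq:field} follows from Young's inequality.

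Now let $\omega=\eps^{-1}\log N$, write $\norm\cdot_{\rm F}$ for the Frobenius norm, and put
\[
S(x)=e^{\omega M(x)/2}\big/\norm{e^{\omega M(x)/2}}_{\rm F}.
\]
Then $\tr S^2=1$. The eigenvalues of $S^2$ have entropy at most $\log N$, so
\[
\tr(S^2M)\ge\omega^{-1}\bigl(\log\tr e^{\omega M}-\log N\bigr)\ge\Lambda-\eps .
\]
Applying~\eqref{eq:field} to each column of $fS$ and summing gives
\begin{equation}\label{eq:columns}
\E[(\Lambda-1-2\eps)f^2]\le C_\eps\sum_s\E\norm{\Delta_s(fS)}_{\rm F}^2 .
\end{equation}

It remains to show that $S$ varies slowly. For symmetric matrices $B$ and $B'$,
\[
\norm{e^B-e^{B'}}_{\rm F}^2\le\tr\bigl[(B-B')^2(e^{2B}+e^{2B'})\bigr].
\]
To see this, take matrix elements between an eigenbasis of $B$ and one of $B'$, and use $(e^b-e^{b'})^2\le(b-b')^2(e^{2b}+e^{2b'})$. After two vectors are normalised, their distance is at most twice their original distance divided by the larger of their norms. Therefore
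\[
\norm{\Delta_sS(x)}_{\rm F}^2\le\omega^2\bigl(a_s(x)+a_s(x^{[s]})\bigr),\qquad a_s:=\tr\bigl[(\Delta_sM)^2S^2\bigr].
\]
We have $|\Delta_sM_{ru}|\le C\bigl(\norm{\partial_r\partial_u\partial_sL}+R_{ru}(R_{rs}+R_{us})\bigr)$. So row $r$ of $\Delta_sM$ has absolute sum at most $C(R+R^2)_{rs}$. The matrix $R+R^2$ has entries $O(\delta)$ and row sums $O(1)$. By~\eqref{eq:square}, $\sum_s(\Delta_sM)^2\preceq C\delta I$, and hence $\sum_sa_s\le C\delta$.

Finally, $\norm{\Delta_s(fS)}_{\rm F}\le|\Delta_sf|+\min\{|f(x)|,|f(x^{[s]})|\}\norm{\Delta_sS}_{\rm F}$. Using $\pi(x^{[s]})\le C\pi(x)$, we obtain
\[
\sum_s\E\norm{\Delta_s(fS)}_{\rm F}^2\le C\cE(f)+C\omega^2\sum_s\E[f^2a_s]\le C\cE(f)+C\omega^2\delta\,\E f^2 .
\]
Since $\omega^2\delta\to0$, inserting this in~\eqref{eq:columns} proves the lemma with $3\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Choose a constant $\lambda_0>0$ with $\lambda\ge2\lambda_0$. Choose $\rho>0$ so small that $2K\rho\le\eps_0/2$ and that $\Lambda\le1-\lambda_0$ on
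\[
G=\{x:D(x,m)\le2K\rho\}.
\]
Let $\mu$ be given by~\eqref{eq:saddle}. By~\eqref{eq:D} and~\eqref{eq:Dcontrols}, for a small enough $\eps>0$,
\begin{equation}\label{eq:split}
\cC_\eps\subseteq G\cup\{x:\Lambda(x)\ge1+\mu/2\}.
\end{equation}

Let $\cA f=-\gamma f$ with $\gamma\le1$ and $\E f^2=1$. Put $\chi=\mathbf 1\{\Lambda\ge1\}$ and $g=\chi f$. Then
\[
(\cA g+\gamma g)(x)=\sum_s\kappa_s(x)\bigl(\chi(x^{[s]})-\chi(x)\bigr)f(x^{[s]}).
\]
A flip changes $\Lambda$ by $O(\delta)$. So every nonzero term has $\Lambda(x^{[s]})=1+O(\delta)$, and then $x^{[s]}\notin\cC_\eps$ by~\eqref{eq:split}. By Lemma~\ref{lem:reverse}, the right side has negligible norm in $L^2(\pi)$. Hence $\cE(g)-\gamma\E g^2$ is negligible.

Apply Lemma~\ref{lem:hardy} to $g$ with parameter $\mu/4$. Using~\eqref{eq:split} and Lemma~\ref{lem:reverse} once more, we find that $(\mu/4)\E g^2\le C_{\mu/4}\gamma\E g^2$ up to a negligible error. So there is a constant $\gamma_0\in(0,1)$ such that $\E g^2$ is negligible whenever $\gamma\le\gamma_0$. In that case $\E[f^2\mathbf 1_{G^c}]$ is negligible too. In particular, taking $f=1$ shows that $\pi(G^c)$ is negligible.

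Let $t=2\lambda_0^{-1}\log N$. By~\eqref{eq:forget} with $\eta=\lambda_0$, the laws $P_t(x,\cdot)$ with $x\in G$ are within $CN^{-3/2}$ of each other in total variation. Since $\pi=\pi P_t$, it follows that $\sum_y|P_t(x,y)-\pi(y)|\le1/N$ for $x\in G$. Suppose that $0<\gamma\le\gamma_0$. Then $\E f=0$, and the Cauchy--Schwarz inequality gives
\[
e^{-2\gamma t}f(x)^2=(P_tf(x))^2\le N^{-1}\bigl(P_t(f^2)(x)+1\bigr),\qquad x\in G .
\]
Integrating over $G$ gives $(1-o(1))e^{-2\gamma t}\le2/N$, so $\gamma\ge\lambda_0/5$. Thus the spectral gap is at least $\min\{\gamma_0,\lambda_0/5\}$. The bound on $\tmix$ follows from~\eqref{eq:relmix}.

(b) Now~\eqref{eq:forget} holds for all $x$, with $\eta$ and $C_0$ arbitrary, and this gives the bound on $\tmix(\alpha)$. If $f$ is an eigenfunction with eigenvalue $-\gamma<0$ and $\norm f=1$, then $\max f-\min f\ge1$. So~\eqref{eq:forget} gives $e^{-\gamma t}\le C\sqrt Ne^{-(\lambda-\eta)t}$. Taking $t=C_0\log N$ yields $\gamma\ge\lambda-\eta-1/(2C_0)-o(1)$, as required.

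(c) By~\eqref{eq:local}, $\norm{m-m'}_\infty>\rho_0$. Start the chain from $\Be(m)$, and let $t=e^{c/\delta}$ with $c$ small. By Lemmas~\ref{lem:track} and~\ref{lem:trap}, $\norm{q(X(t))-m}_\infty<\rho_0/2$ with probability $1-o(1)$. The same holds with $m'$ in place of $m$. The two events are disjoint, so $\tmix\ge t$. The bound on $\trel$ follows from~\eqref{eq:relmix}, with a smaller $c$.
\end{proof}

\section{Proofs of the ERGM results}\label{sec:ergm}

For an ERGM, $\partial_r\partial_sL$ is a polynomial of bounded degree. The absolute values of its coefficients sum to $O(1/n)$ if the pairs $r$ and $s$ share a vertex, and to $O(1/n^2)$ otherwise. So $R_{rs}$ obeys the same bounds, and~\eqref{eq:weak} holds with $\delta=C/n$.

We pass between vectors and graphons as follows. Partition $[0,1]$ into sets $I_1,\dots,I_n$ of measure $n^{-1}+O(n^{-2})$. Suppose that $W=z_{ij}$ and $U=\xi_{ij}$ on $I_i\times I_j$ for $i\ne j$, and that $U=0$ on the diagonal cells. Among the maps from $V(H_\ell)$ that send a given edge to a given pair, a fraction $O(1/n)$ are not injective. Using $2|\xi_r\xi_s|\le\xi_r^2+\xi_s^2$ for those maps, we get
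\begin{equation}\label{eq:dictionary}
\begin{split}
\Psi(W)&=\partial_{ij}L(z)+O(1/n)\quad\text{on }I_i\times I_j,\\
\tfrac12n^2\ip{U}{\Psi'(W)U}&=\ip{\xi}{\nabla^2L(z)\xi}+O(\norm\xi_2^2/n).
\end{split}
\end{equation}
Note also that $\Lambda(z)=\max_\xi\ip{\xi}{\nabla^2L(z)\xi}/\sum_s(\xi_s^2/w_s(z))$. We write $W_z$ for the graphon obtained from $z$ using consecutive intervals of length $1/n$, with zero on the diagonal cells.

Let $a$ be a constant solution. With $d(x)=\int U(x,y)\,dy$ and $\bar U=\int U$, differentiation gives
\[
a(1-a)(\Psi'(a)U)(x,y)=\varphi'(a)\bar U+\psi_a'(a)\bigl(d(x)+d(y)-2\bar U\bigr),
\]
which proves~\eqref{eq:const}. Similarly, let $z$ be a constant vector whose value tends to $a$. The entries of $J(z)$ then take one value $(\psi_a'(a)+o(1))/n$ for adjacent pairs and one value $O(n^{-2})$ for disjoint pairs. So $J(z)$ is symmetric, and it acts as a scalar on each of the orthogonal spaces
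\begin{equation}\label{eq:spaces}
\{\text{constants}\},\qquad\Bigl\{(f_i+f_j)_{ij}:\sum_if_i=0\Bigr\},\qquad\Bigl\{\xi:\sum_{j\ne i}\xi_{ij}=0\text{ for all }i\Bigr\}.
\end{equation}
The three scalars tend to $\varphi'(a)$, $\psi_a'(a)$ and $0$. In particular, $\Lambda(z)\to\Lambda(a)$.

We first show that for ERGMs the spectral condition implies stability.

\begin{lemma}\label{lem:newton}
Suppose that $z=z^{(n)}$ satisfies $\norm{q(z)-z}_\infty\to0$ and $\limsup\Lambda(z)<1$. Then for large $n$ there is a stable solution $m$ with $\norm{m-z}_\infty\to0$. If $z$ is constant, then so is $m$.
\end{lemma}

\begin{proof}
Let $\Lambda(z)\le1-\lambda_0$, where $0<\lambda_0\le1$ is a constant. Let $\dot y=(J(z)-I)y$ with $\norm{y(0)}_\infty\le1$. Put
\[
\nu_i=\Bigl(\frac1n\sum_{j\ne i}y_{ij}^2\Bigr)^{1/2},\qquad \nu=\Bigl(\frac1n\sum_i\nu_i^2\Bigr)^{1/2}.
\]
The matrix $J(z)$ is conjugate to $M(z)$ by a diagonal matrix with entries bounded above and below. Hence $\nu\le Ce^{-\lambda_0t}$.

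The coordinates $(y_{ij})_j$ at vertex $i$ evolve under a principal submatrix of $J(z)-I$, plus a forcing term. The corresponding submatrix of $M(z)$ also has eigenvalues at most $1-\lambda_0$. The forcing term is $O(\nu_j+\nu)$ in coordinate $ij$, so its root mean square over $j$ is $O(\nu)$. Hence $\nu_i\le C(1+t)e^{-\lambda_0t}$. Finally, $\dot y_{ij}=-y_{ij}+O(\nu_i+\nu_j+\nu)$, and so
\begin{equation}\label{eq:semigroup}
\norm{e^{t(J(z)-I)}}_\infty\le C(1+t)^2e^{-\lambda_0t}.
\end{equation}

Integrating gives $\norm{(I-J(z))^{-1}}_\infty\le C$. Since $J$ is Lipschitz, the map
\[
y\mapsto y+(I-J(z))^{-1}(q(y)-y)
\]
is, for large $n$, a contraction of a supremum norm ball of small fixed radius about $z$. Its fixed point $m$ is a solution with $\norm{m-z}_\infty\le C\norm{q(z)-z}_\infty$. Then $\Lambda(m)=\Lambda(z)+o(1)$, so the proof of~\eqref{eq:semigroup} also applies at $m$. If $z$ is constant, then the map preserves constant vectors.
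\end{proof}

The next two lemmas relate the finite equation to~\eqref{eq:mf}.

\begin{lemma}\label{lem:limit}
Suppose that $\norm{q(z)-z}_2=o(n)$ along a sequence of $n$. Along a subsequence, and after relabelling vertices, $W_z$ converges in $L^2$ to a solution $W$ of~\eqref{eq:mf} with $\Lambda(W)\le\liminf\Lambda(z)$.
\end{lemma}

\begin{proof}
We use two standard facts. First, a sequence of $[0,1]$-weighted graphs with $n\to\infty$ has a subsequence that, after relabelling vertices, converges in cut norm to a graphon; see \citet[Theorem~9.23]{Lovasz} and \citet[Lemma~5.3]{BCLSV}. Let $W$ be such a limit of $W_z$. Second, the density of a simple graph with a separate graphon on each edge is Lipschitz, in cut norm, in each of these graphons \citep[Lemma~10.24]{Lovasz}.

Gluing two copies of $H_\ell-uv$ along $u$ and $v$ gives a simple graph. So expanding the square for each term of $\Psi$ shows that $\Psi(W_z)\to\Psi(W)$ in $L^2$. By~\eqref{eq:dictionary}, $W_z-\sigma(\Psi(W_z))\to0$ in $L^2$. Thus $W_z\to\sigma(\Psi(W))$ in $L^2$, and this limit must equal $W$.

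Given a bounded symmetric $U\ne0$, let $\xi$ be its vector of cell averages. By~\eqref{eq:dictionary} and bounded convergence, the Rayleigh quotient of $\xi$ at $z$ converges to that of $U$ at $W$. Bounded functions are dense in $L^2$, so the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:step}
Every stable solution $W$ of~\eqref{eq:mf} is a step function with finitely many classes.
\end{lemma}

\begin{proof}
For $f:[0,1]\to[0,1]$, define $\Psi_f(y)$ by the formula for $\Psi(W)(x,y)$, with every factor $W(x,\cdot)$ replaced by $f$. Almost every row $W(x,\cdot)$ solves $f=\sigma(\Psi_f)$. If $f_j\to f$ weakly, then the tensor powers converge weakly, so $\Psi_{f_j}\to\Psi_f$ pointwise. The solutions of $f=\sigma(\Psi_f)$ therefore form a compact subset of $L^2$. This set contains the support $\Sigma$ of the law of a random row. It suffices to show that distinct points of $\Sigma$ are uniformly separated.

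Let $f$ and $f+g$ be distinct points of $\Sigma$, and put $\eta=\norm g_2$. Write $\Psi_f'$ for the derivative of $\Psi_f$ with respect to $f$. Then $\Psi_{f+g}-\Psi_f=\Psi'_fg+O(\eta^2)=O(\eta)$ uniformly. It follows that $g=O(\eta)$ and $g/(f(1-f))=\Psi_f'g+O(\eta^2)$ almost everywhere. Hence
\[
\ip{g}{\Psi_f'g}\ge(1-C\eta)\int\frac{g^2}{f(1-f)} .
\]
Since $f\in\Sigma$, there are sets $A$ of positive measure $|A|\to0$ on which the rows of $W$ tend to $f$ in $L^2$, uniformly. Let $U(x,y)=\mathbf 1_A(x)g(y)+g(x)\mathbf 1_A(y)$. For $x\in A$ and $y\notin A$, we have $(\Psi'(W)U)(x,y)=\Psi_f'g(y)+o(1)$, because differentiating a factor that does not contain $x$ contributes $O(|A|)$. Therefore
\[
\ip U{\Psi'(W)U}=2|A|\bigl(\ip g{\Psi_f'g}+o(1)\bigr),\qquad
\int\frac{U^2}{W(1-W)}=2|A|\Bigl(\int\frac{g^2}{f(1-f)}+o(1)\Bigr).
\]
So $\Lambda(W)\ge1-C\eta$, that is, $\eta\ge(1-\Lambda(W))/C$.
\end{proof}

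\begin{proof}[Proof of Theorem~\ref{thm:ergm}(a)]
Lemma~\ref{lem:newton} gives a stable constant solution $m$ whose value tends to $a$. We verify~\eqref{eq:saddle}. For $z\in[0,1]^N$, let $b_i$ be the average of $z_{ij}$ over $j\ne i$, let $\chi_i$ be the average of $|z_{ij}-a|$ over $j\ne i$, and let $\chi$ be the average of the $\chi_i$. In $\partial_{ij}L(z)$, replace by $a$ either the factors that do not contain $i$, or all of the factors. This gives, respectively,
\begin{align}
\frac1{n-1}\sum_{j\ne i}|q_{ij}(z)-\psi_a(b_i)|&\le C(\chi+1/n),\label{eq:row}\\
\norm{q(z)-a}_\infty&\le C\bigl(\max_i\chi_i+1/n\bigr).\label{eq:entry}
\end{align}

If~\eqref{eq:saddle} fails, then along some sequence of $n$ there are $z$ with $\norm{q(z)-z}_\infty\to0$, $\limsup\Lambda(z)\le1$ and $\norm{z-m}_\infty>\rho$. The limit in Lemma~\ref{lem:limit} is not unstable, so it equals $a$. Thus $\chi\to0$ along a subsequence. By~\eqref{eq:row}, $\max_i|b_i-\psi_a(b_i)|\to0$. As $a$ is the only fixed point of $\psi_a$, this gives $\max_i|b_i-a|\to0$. Then~\eqref{eq:row} gives $\max_i\chi_i\to0$, and~\eqref{eq:entry} gives $\norm{z-a}_\infty\to0$. This is a contradiction, so Theorem~\ref{thm:main}(a) applies.
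\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergm}(b)]
Keep the notation of the previous proof, and recall that $\lambda=1-\Lambda(m)\to1-\Lambda(a)$.

\emph{Upper bounds.} We verify~\eqref{eq:global}. Along the flow,~\eqref{eq:row} gives, for almost every time,
\[
\dot b_i=\psi_a(b_i)-b_i+O(\chi+1/n),\qquad \dot\chi_i\le-\chi_i+|\psi_a(b_i)-a|+C(\chi+1/n).
\]
The function $\psi_a(b)-b$ has the sign of $a-b$. So while $\chi$ stays small, first all the $b_i$ approach $a$, then all the $\chi_i$ become small, and then by~\eqref{eq:entry} all coordinates approach $a$. Each stage takes a bounded time. Hence there are constants $T\ge1$ and $\eta>0$ such that, for large $n$, if $\chi\le\eta$ throughout an interval of length $T$, then at the end of that interval the flow is within $\rho_0$ of $m$ in the supremum norm.

By Lemma~\ref{lem:limit} and uniqueness, there is $\eta'>0$ such that $\norm{q(z)-z}_2\le\eta'n$ implies $\chi\le\eta$ for large $n$. Along the flow, $n^{-1}\norm{q(z)-z}_2$ is a $C$-Lipschitz function of time. Its square has integral at most $C$, by~\eqref{eq:lyap} and the bound $|\cF|\le Cn^2$. So it exceeds $\eta'$ in only boundedly many of the intervals $[jT,(j+1)T]$. Every trajectory thus comes within $\rho_0$ of $m$ in bounded time, and~\eqref{eq:local} gives~\eqref{eq:global}. Theorem~\ref{thm:main}(b) now gives both upper bounds, since $\log N\sim2\log n$.

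\emph{Lower bounds.} Each space in~\eqref{eq:spaces} contains a vector $v$ with $\norm v_\infty\le2$ and $\norm v_2\ge cn$. Indeed, let $f,g\in\{0,\pm1\}^n$ have sum zero and disjoint supports of size $2\lfloor n/4\rfloor$, and take $v_{ij}=1$, $v_{ij}=f_i+f_j$ or $v_{ij}=f_ig_j+g_if_j$. Choose the one with $J(m)v=\Lambda(m)v$. For $x\in\{0,1\}^N$, put
\[
h(x)=\ip v{x-m},\qquad Q(x)=\ip v{q(x)-m-J(m)(x-m)}.
\]
Then $\cA h=-\lambda h+Q$, and $\norm{\nabla Q(x)}_2\le C(D(x,m)+\delta)\norm v_2$ by~\eqref{eq:dq} and~\eqref{eq:Dcontrols}.

Let $\eps=(\log n)^{-2}$, and start the chain from $\Be(z)$, where $z=m+\theta\eps v$ and $\theta\in[0,1]$. We claim that $\Prob(D(X(\tau),m)>C\eps)$ is negligible, uniformly in $\tau\ge0$. By~\eqref{eq:global}, there is $T_n=O(\log\log n)$ such that $F_{T_n}$ maps the whole cube to within $\eps$ of $m$. For $\tau\le T_n$, the claim follows from Lemma~\ref{lem:track} and~\eqref{eq:local}. For $\tau>T_n$, apply Lemma~\ref{lem:track} on $[\tau-T_n,\tau]$. Letting $\tau\to\infty$ shows that the claim also holds under $\pi$.

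Since $\trel=O(1)$, we get $\Var h(X)=O(n^2)$ and $\Var Q(X)\le C\cE(Q)=o(n^2)$. Hence
\[
cn^2\le\cE(h)=-\Cov(h,\cA h)=\lambda\Var h(X)+o(n^2),
\]
and so $\trel\ge(1-o(1))/\lambda$.

For the mixing time, fix $\eta\in(0,1)$ and let $t=(1-\eta)\lambda^{-1}\log n$, so that $\eps t\to0$. By the claim, outside an event of negligible probability the chain spends at most one unit of time in $\{D(\cdot,m)>C\eps\}$ before time $t$. Lemma~\ref{lem:grad}, averaged over the initial state, then gives
\[
\norm{\nabla P_\tau Q(z)}_2\le C\eps e^{-\lambda\tau}\norm v_2,\qquad \tau\le t.
\]
From $P_th=e^{-\lambda t}h+\int_0^te^{-\lambda(t-\tau)}P_\tau Q\,d\tau$ we obtain $\norm{\nabla P_th(z)-e^{-\lambda t}v}_2\le C\eps te^{-\lambda t}\norm v_2$. Integrating over $\theta$,
\[
P_th(m+\eps v)-P_th(m)\ge\tfrac12\eps e^{-\lambda t}\norm v_2^2\ge c\eps n^{1+\eta}.
\]
Both terms on the left are averages of $P_th$ over states. So some state $x$ has $|P_th(x)-\E h(X)|\ge c\eps n^{1+\eta}/2$. From this state, $h(X(t))$ has variance $O(n^2)$ by~\eqref{eq:var} and~\eqref{eq:grad}. By Chebyshev's inequality, the total variation distance at time $t$ tends to one.
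\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergm}(c) and (d)]
For (c), by Lemma~\ref{lem:newton} and Theorem~\ref{thm:main}(c), it suffices to find two sequences that satisfy the hypotheses of Lemma~\ref{lem:newton} and stay apart in the supremum norm.

Suppose first that $W\ne W'$ are stable solutions. By Lemma~\ref{lem:step}, they are step functions on a common finite partition into sets of positive measure. Split the $n$ vertices into classes with the same proportions, up to $O(1/n)$, and give $z$ and $z'$ the values of $W$ and $W'$. Choose the sets $I_i$ to subdivide each class of the partition equally. Then~\eqref{eq:dictionary} gives $\norm{q(z)-z}_\infty=O(1/n)$ and $\Lambda(z)\le\Lambda(W)+O(1/n)$, and likewise for $z'$.

Suppose instead that $a$ is a stable constant solution and that $b=\psi_a(b)\ne a$ with $\psi_a'(b)<1$. Take $z\equiv a$, and let $z'$ equal $b$ on the pairs containing vertex $1$ and $a$ elsewhere. Then $\norm{q(z')-z'}_\infty=O(1/n)$. Split $M(z')$ into blocks according to whether a pair contains vertex $1$. The first diagonal block has off-diagonal entries $\psi_a'(b)/n+O(n^{-2})$. The second is within $O(1/n)$ in norm of the corresponding block of $M(z)$. The block between them has absolute row sums $O(1)$ and absolute column sums $O(1/n)$, so its norm is $O(n^{-1/2})$. Hence $\limsup\Lambda(z')\le\max\{\Lambda(a),\psi_a'(b)\}<1$. This proves (c).

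For (d), a maximiser of $\cF$ lies in the open cube, so it is a solution with $\Lambda\le1$. By Lemma~\ref{lem:limit}, equation~\eqref{eq:mf} has a solution with $\Lambda(W)\le1$. Suppose that $\beta$ is neither marginal nor in the low temperature regime. Then exactly one solution is stable and all others are unstable. The stable one is invariant under relabelling, so it is a constant $a$. Since $\psi_a$ maps $[0,1]$ into $(0,1)$, its smallest and largest fixed points have $\psi_a'\le1$. By assumption both must equal $a$. Thus $\beta$ is in the high temperature regime.
\end{proof}

In both propositions $\beta_2,\dots,\beta_k\le0$, so $\varphi$ and $\psi_a$ are non-increasing. There is therefore exactly one constant solution $a$, it is the only fixed point of $\psi_a$, and $\Lambda(a)=0$. For any solution $W$, the difference $U=W-a$ satisfies
\begin{equation}\label{eq:mono}
4\norm U_2^2\le\ip{\sigma^{-1}(W)-\sigma^{-1}(a)}U=\ip{\Psi(W)-\Psi(a)}U .
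\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
The density of a star with $j$ edges in $W$ is $\int(\int W(x,y)\,dy)^jdx$. The density of an even cycle is a power of a Schatten norm of $W$. Both are convex in $W$. So $\Psi$ is the gradient of a concave function, and the right side of~\eqref{eq:mono} is at most zero. Hence $W=a$, and Theorem~\ref{thm:ergm}(b) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Put $\gamma=-6\beta_2\ge0$, and let $\circ$ denote composition of integral operators. Then $\Psi(W)=2\beta_1-\gamma W\circ W$. For any $f\in L^2[0,1]$,
\[
\ip f{Wf}\ge-2\norm W_\infty\int f_+\int f_-\ge-\tfrac12\norm W_\infty\norm f_2^2 .
\]
The constant kernel $a$ is positive semidefinite, so
\[
\ip{W\circ W-a^2}U=\tr(U\circ W\circ U)+\tr(U\circ a\circ U)\ge-\tfrac12\norm W_\infty\norm U_2^2 .
\]
Since $\norm W_\infty<1$, inequality~\eqref{eq:mono} forces $U=0$ when $\gamma\le8$. Theorem~\ref{thm:ergm}(b) gives the first assertion.

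For the second, we check the stability of a two-block solution of the kind found by \citet{EGb}. Let $W$ equal $u$ within each half of $[0,1]$, and $v$ between the halves. Then~\eqref{eq:mf} reads
\[
u=\sigma\bigl(2\beta_1-\gamma(u^2+v^2)/2\bigr),\qquad v=\sigma(2\beta_1-\gamma uv).
\]
Let $v_0=\sigma(2\beta_1-1)$. For large $\gamma$, the right sides map $[0,1/\gamma]\times[v_0,1]$ into itself. By Brouwer's theorem there is a solution in this rectangle. It has $u\le e^{2\beta_1-\gamma v_0^2/2}<v$, so it is not constant.

For a test function $U=\sqrt{W(1-W)}\,V$, we have
\[
\ip U{\Psi'(W)U}=-2\gamma\int W(x,y)U(y,z)U(z,x)\,dx\,dy\,dz\le2\gamma\sqrt u\,\norm V_2^2,
\]
because two of any three points lie in the same half. Thus $\Lambda(W)\le2\gamma\sqrt u<1$ for large $\gamma$, and Theorem~\ref{thm:ergm}(c) applies.
\end{proof}

\end{document}
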